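\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lcs}{\mathop{\mathrm{lcs}}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\XNLP}{\mathsf{XNLP}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\W}[1]{\mathsf{W}[#1]}
\newcommand{\op}[1]{\mathrm{#1}}

\title{Completeness and Asymptotically Tight Bounds for\\ Common Subsequences and Supersequences of Binary Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Longest Common Subsequence and Shortest Common Supersequence problems on $k$ strings of length at most $n$, called $k$-LCS and $k$-SCS. For constant $k$, dynamic programming solves both in time $\Oh{n^k}$. Over a fixed alphabet, both have been known since 2003 to be $\W{1}$-hard with parameter $k$, but their exact parameterized complexity has remained open.

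We prove that both problems are $\XNLP$-complete, and hence $\W{t}$-hard for every $t$, already on binary strings. The proof adapts the separator sequences of Duraj, K\"unnemann and Polak so that positions in the strings serve as rewritable memory. It also shows that (1) an $\Oh{n^{k-2-\eps}}$ time algorithm for either binary problem, for a single $k\ge4$, would refute the Primal Pathwidth SETH, (2) the optimal exponents of both problems are $(\gamma\pm o(1))k$ over every alphabet with at least two letters, where $\gamma$ is the optimal exponent of 3-SAT parameterized by pathwidth, and (3) both problems are $\NL$-complete on three binary strings.
\end{abstract}

\section{Introduction}

Finding a longest common subsequence or a shortest common supersequence of several strings is among the oldest tasks in sequence comparison. The textbook algorithm fills a table with one dimension per string, as does the exact algorithm for multiple sequence alignment. Its cost, $\Oh{n^k}$ for $k$ strings of length $n$, quickly becomes prohibitive. When $k$ is unbounded, both problems are NP-hard even for two letters~\cite{Maier78,RU81}.

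Two lines of work ask how the running time must depend on $k$. The first gives conditional lower bounds. Abboud, Backurs and Vassilevska Williams~\cite{ABV15} ruled out time $\Oh{n^{k-\eps}}$ for LCS over an alphabet of size $\Oh{k}$ under the Strong Exponential Time Hypothesis (SETH), and Abboud et al.~\cite{AHVW16} weakened the assumption to one about branching programs. The second line proves completeness, which remains informative whatever happens to a particular hypothesis. This has become more relevant since a recent preprint~\cite{OpenAI26} announced a refutation of the Exponential Time Hypothesis, and thus of SETH. We neither use nor assess that claim.

\subsection{Subsequences and Supersequences over a Fixed Alphabet}

An instance of $k$-LCS consists of $k$ strings of length at most $n$ and an integer $\lambda$. It asks for a string of length at least $\lambda$ that is a subsequence of all of them. The problem $k$-SCS asks for a string of length at most $\lambda$ that contains all of them as subsequences.

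If the alphabet may grow, the complexity of LCS with parameter $k$ is understood. Bodlaender et al.\ proved $\W{t}$-hardness for all $t$~\cite{BDFW95}, also when the alphabet size is a second parameter~\cite{BDFHW95}. Elberfeld, Stockhusen and Tantau~\cite{EST15} proved that LCS is complete for the class now called $\XNLP$ (see Section~\ref{sec:prelim}). This class has since been found to capture many problems with a natural dynamic program~\cite{BGNS21}.

For a fixed alphabet, which is the case of DNA and proteins, much less is known. Pietrzak~\cite{Pietrzak03} proved that LCS and SCS are $\W{1}$-hard. To the best of our knowledge, this is still the strongest classification of either problem, and it leaves room for both to lie in $\W{1}$. For SCS we know of no completeness result even for unbounded alphabets; Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS21} name it as a candidate for $\XNLP$-completeness.

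\subsection{Our Results}

Our main result settles both questions.

\begin{theorem}\label{thm:xnlp}
Over every alphabet with at least two letters, LCS and SCS parameterized by the number of strings are $\XNLP$-complete.
\end{theorem}

In particular, both binary problems are $\W{t}$-hard for every $t$. Moreover, the conjecture of Pilipczuk and Wrochna~\cite{PW18}, that LCS cannot be solved simultaneously in time $n^{f(k)}$ and space $f(k)\poly(n)$, is equivalent to its restriction to binary strings. The reduction is economical enough to have several further consequences.

\subsubsection{A Lower Bound for Fixed $k$}

Lampis~\cite{Lampis25} showed that the optimality of many dynamic programs is equivalent to a single statement, the Primal Pathwidth SETH (pw-SETH). It says that 3-SAT on formulas of pathwidth $w$ needs time about $2^w$. SETH implies it, and no converse is known.

\begin{theorem}\label{thm:lower}
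Let $k\ge3$ and $c\ge1$. If binary $k$-LCS or binary $k$-SCS can be solved in time $\Oh{n^c}$, then 3-SAT on a formula $\varphi$ given with a path decomposition of width $w$ can be solved in time $2^{cw/(k-2)}\poly(|\varphi|)$. Hence, unless pw-SETH fails, neither problem has an $\Oh{n^{k-2-\eps}}$ time algorithm for any $k\ge4$ and $\eps>0$.
\end{theorem}

\subsubsection{An Equivalence for Large $k$}

For large $k$ the implication can be reversed. Let $\gamma\le1$ be the infimum of all $c$ such that 3-SAT can be solved in time $2^{cw}\poly(|\varphi|)$, so that pw-SETH says $\gamma=1$. The \emph{exponent} of a string problem is the infimum of all $c$ for which it has an $\Oh{n^c}$ time algorithm. The next theorem is unconditional.

\begin{theorem}\label{thm:equiv}
Let $e_k$ be the exponent of $k$-LCS or of $k$-SCS, over a binary or an unrestricted alphabet. Then
\[(k-2)\,\gamma\ \le\ e_k\ \le\ (\gamma+o(1))\,k,\]
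where $k\ge3$ and the $o(1)$ term refers to $k\to\infty$. The upper bound also holds for sum-of-pairs alignment of $k$ strings under any table of nonnegative integer costs bounded by a fixed polynomial in $n$.
\end{theorem}

Thus a modest improvement for the simplest of these problems would spread to all of them, and would grow on the way.

\begin{corollary}\label{cor:spread}
Suppose binary $k_0$-LCS or binary $k_0$-SCS can be solved in time $\Oh{n^{k_0-2-\eps}}$ for some $k_0\ge4$ and $\eps>0$. Then there is $\delta>0$ such that, for all sufficiently large $k$, every problem in Theorem~\ref{thm:equiv} can be solved in time $\Oh{n^{(1-\delta)k}}$.
\end{corollary}

\subsubsection{Three Strings, and Median Strings}

The construction is nontrivial as soon as $k=3$.

\begin{theorem}\label{thm:nl}
For every fixed $k\ge3$, binary $k$-LCS and binary $k$-SCS are $\NL$-complete under logarithmic-space reductions.
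\end{theorem}

The Median String problem asks whether some string has total edit distance at most $\lambda$ to a given multiset of $k$ strings. It is known to be $\W{1}$-hard for two letters~\cite{NR05}.

\begin{corollary}\label{cor:median}
Binary Median String parameterized by $k$ is $\XNLP$-complete.
\end{corollary}

\subsection{Discussion, Outline and Technical Contributions}

A reduction from Orthogonal Vectors uses the $k$ positions of an alignment to select one tuple of vectors. Completeness requires more: the positions have to be read and rewritten throughout a long computation.

\subsubsection{Technical Challenges}

Over a large alphabet, a letter can name a value, and a string can reject the value by not containing the letter. With two letters this is impossible, since a stretch of $2\ell$ runs contains every word of length $\ell$. There is also a second obstacle. When a word is embedded in a string from left to right, an earlier position is always at least as good as a later one. A position therefore does not behave like a stored value, because it can be increased at any time without being noticed.

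\subsubsection{Technical Contributions and Proof Outline}

The idea that removes the second obstacle comes from Duraj, K\"unnemann and Polak~\cite{DKP17}, who studied common \emph{increasing} subsequences. They construct $k$ \emph{separator sequences} of $N$ blocks each, such that the optimum for the prefixes ending in blocks $j_1,\dots,j_k$ is exactly $j_1+\dots+j_k+N$. Mirrored separators cancel this linear term. All tuples of positions then tie, and small gadgets break the tie. Their building block is \emph{inflation}, which rescales a sequence.

We make the same tie hold at every step of a computation. Their sequences need a growing alphabet, so we use the principle and not their lemma. Our construction has three layers.

First, one string consists of long runs and acts as a clock. A long common subsequence is the clock with a few letters deleted. Each of the other $k-1$ strings responds to a run by applying a nondecreasing map of our choice to its position (Section~\ref{sec:zones}).

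Second, we choose these maps to be rescalings, a generalized inflation. One deleted letter then moves the strings by different amounts, whose sum is always the same. Consequently the length of a common subsequence is a linear function of the positions it reaches, minus a penalty for every test that it fails (Section~\ref{sec:sep}). No position can now be increased without paying for it.

Third, two consecutive moves in different directions cancel in all strings except those we wish to change. One string supervises the moves, and the remaining $k-2$ store about $\log n$ bits each (Section~\ref{sec:reg}). For SCS, only the first layer has to be replaced (Section~\ref{sec:scs}).

Using the position of an embedding as a variable is an older idea, present in~\cite{Pietrzak03,EST15}. The translation between bounded space and bounded pathwidth is standard~\cite{IY15,PW18,Lampis25}. In the different setting of two grammar-compressed strings, Lohrey~\cite{Lohrey26} recently showed that subsequence testing is $\mathsf{PSPACE}$-complete.

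\section{Preliminaries}\label{sec:prelim}

We write $\sigma^\ell$ for $\ell$ copies of the letter $\sigma$, and $[p\,..\,q]$ for $\{p,\dots,q\}$. Throughout, $\sigma_j$ denotes the letter $j\bmod2$. The \emph{greedy embedding} of $Z$ in $X$ matches each letter of $Z$ to its first occurrence after the previous match. It succeeds if and only if $Z$ is a subsequence of $X$. Bit $0$ of an integer is its least significant bit.

\subsection{Complexity Classes and Hardness Assumptions}

The class $\XNLP$ consists of the parameterized problems that a nondeterministic machine can decide simultaneously in time $f(\kappa)N^{\Oh{1}}$ and space $f(\kappa)\log N$. Here $N$ is the input length, $\kappa$ is the parameter and $f$ is computable. Completeness refers to reductions that run in space $g(\kappa)+\Oh{\log N}$ and produce a parameter of at most $g(\kappa)$, for a computable $g$~\cite{EST15,BGNS21}.

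A \emph{path decomposition} of a CNF formula is a sequence of sets of variables, called bags. Each variable must occur in an interval of bags, and the variables of each clause must occur together in some bag. The width is the largest bag size minus one.

\begin{hypothesis}[pw-SETH~\cite{Lampis25}]
For no $\eps>0$ can 3-SAT, given with a path decomposition of width $w$, be solved in time $(2-\eps)^w\poly(|\varphi|)$.
\end{hypothesis}

All our reductions pass through the following model. A \emph{clause program} of width $s$ and length $T$ is a list of $T$ instructions on $s$ Boolean variables, which are initially $0$. The instruction $\op{guess}(y)$ gives the variable $y$ an arbitrary value. The instruction $\op{check}(C)$ aborts unless the clause $C$, of at most three literals, is true. The program \emph{accepts} if some run does not abort. The next two lemmas are folklore, and we prove them in the appendix.

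\begin{lemma}\label{le:pw}
A 3-CNF formula with a path decomposition of width $w$ can be converted in polynomial time to a clause program of width $w+1$ that accepts if and only if the formula is satisfiable. Conversely, a clause program of width $s$ can be converted in polynomial time to such a formula with a path decomposition of width at most $s$.
\end{lemma}

\begin{lemma}\label{le:tm}
Fix a nondeterministic machine with a read-only input, a binary main tape, and an auxiliary tape. Suppose that on an input of length $N$ it uses at most $T$ steps, $s$ main cells and $\Oh{\log(Ns)}$ auxiliary cells. Then a clause program of width $s+\Oh{\log(Ns)}$ and length $T\cdot\poly(N,s)$, which accepts if and only if the machine does, can be constructed in space $\Oh{\log(NsT)}$.
\end{lemma}

\section{Main Construction: Hardness of Binary LCS}\label{sec:lcs}

We now prove the LCS parts of Theorems~\ref{thm:xnlp}, \ref{thm:lower} and~\ref{thm:nl}. We start from the strings and work upwards, through chain systems, walks and registers, to clause programs.

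\subsection{Zones}\label{sec:zones}

The following numerical problem describes what our strings compute.

\begin{definition}
A \emph{chain system} consists of integers $m\ge1$, $J\ge2$ and $W\ge D\ge0$, and nondecreasing maps
\[f_{j,i}\colon[-W\,..\,W]\to[-W\,..\,W],\qquad j\in[1\,..\,J],\quad i\in[0\,..\,m-1].\]
A \emph{deficit vector} is a vector $d$ of $J$ nonnegative integers with sum at most $D$. Its \emph{trajectory} is given by
\[t_{0,i}=0,\qquad t_{j,i}=f_{j,i}(t_{j-1,i})-d_j.\]
We require that the trajectory of every deficit vector stays in $[-W\,..\,W]$. The system is \emph{solvable} if some deficit vector gives $t_{J,i}\le0$ for all $i$.
\end{definition}

For $j\in[1\,..\,J-1]$, the \emph{zone} $Y_{j,i}$ is a binary string with $2W+1$ letters $\sigma_j$, called \emph{anchors}, and $2W$ letters $\sigma_{j+1}$, called \emph{fillers}. The anchors are numbered from $-W$ to $W$, from left to right. The fillers are placed so that
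\begin{equation}\label{eq:zone}
\text{anchor $t$ is followed in $Y_{j,i}$ by exactly $W-f_{j+1,i}(t)$ fillers.}
\end{equation}
This is possible because $W-f_{j+1,i}(t)$ is nonincreasing in $t$ and lies in $[0\,..\,2W]$.

\begin{lemma}\label{le:lcs}
A chain system is solvable if and only if the $m+1$ strings
\begin{align*}
C&=\sigma_1^{2W+1}\sigma_2^{2W+1}\cdots\sigma_J^{2W+1},\\
X_i&=\sigma_1^{W-f_{1,i}(0)}\;Y_{1,i}\cdots Y_{J-1,i}\;\sigma_J^{W+1},\qquad i\in[0\,..\,m-1],
\end{align*}
have a common subsequence of length at least $|C|-D$.
\end{lemma}

\begin{proof}
The subsequences of $C$ of length at least $|C|-D$ are exactly the strings
\[Z_d=\sigma_1^{2W+1-d_1}\cdots\sigma_J^{2W+1-d_J},\]
where $d$ is a deficit vector. Fix $d$ and $i$. We regard the suffix $\sigma_J^{W+1}$ of $X_i$ as a zone number $J$ that has only the anchors $-W,\dots,0$.

We claim that, for $j<J$, the greedy embedding of $Z_d$ in $X_i$ ends the $j$-th run at anchor $t_{j,i}$ of zone $j$. Consider the moment when the $j$-th run begins, for any $j\le J$. Exactly $W-f_{j,i}(t_{j-1,i})$ letters $\sigma_j$ are still available before zone $j$. For $j=1$ this holds by the definition of $X_i$, and for $j>1$ it follows from the claim for $j-1$ and~\eqref{eq:zone}. After these letters are used, the run has
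\[(2W+1-d_j)-\bigl(W-f_{j,i}(t_{j-1,i})\bigr)=W+1+t_{j,i}\]
letters left. This number lies in $[1\,..\,2W+1]$, and the letters $\sigma_j$ of zone $j$ are its anchors. For $j<J$ the run therefore ends at anchor $t_{j,i}$, which proves the claim. For $j=J$ it fits if and only if $t_{J,i}\le0$.
\end{proof}

\subsection{Separator systems}\label{sec:sep}

A deficit lowers all coordinates of a trajectory by the same amount. We now measure each coordinate in its own unit, and change the units from step to step. This lets us move in different directions.

\begin{definition}
A \emph{guarded walk} with $m$ counters and total weight $K$ is a list of $J\ge2$ steps. Step $j$ has a vector $a_j=(a_{j,0},\dots,a_{j,m-1})$ of positive integer \emph{weights} with sum $K$, and \emph{guards} $S_{j,0},\dots,S_{j,m-1}\subseteq\Int$. Integers $x_1,\dots,x_J$ determine the points
\[r_0=0,\qquad r_j=r_{j-1}-x_ja_j\]
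of $\Int^m$. They form an \emph{execution} if $r_J=0$ and $r_{j-1,i}\in S_{j,i}$ for all $j$ and $i$. An execution is \emph{$B$-tame} if, for all $j$ and $i$, we have $|x_j|\le B$ and $a_{j,i}$ divides $r_{j-1,i}$.
\end{definition}

Given a guarded walk and an integer $B\ge1$, we define its \emph{separator system}. Put $D=JB$, $W=4KJB$ and $a_{0,i}=1$. Let $\chi_{j,i}(r)$ be $0$ for $r\in S_{j,i}$ and $1$ otherwise, and let
\[g_{j,i}(t)=B+\left\lceil\frac{a_{j-1,i}\,t+\chi_{j,i}(a_{j-1,i}\,t)}{a_{j,i}}\right\rceil.\]
The map $g_{j,i}$ is nondecreasing, whatever the guard is. Indeed, when $t$ grows by one, the first term of the numerator grows by at least one and the second drops by at most one. Let $f_{j,i}(t)$ be the point of $[-W\,..\,W]$ nearest to $g_{j,i}(t)$.

\begin{lemma}\label{le:sep}
The separator system is a chain system. If the walk has a $B$-tame execution, then the system is solvable. If the system is solvable, then the walk has an execution.
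\end{lemma}

\begin{proof}
Fix a deficit vector $d$, and compute its trajectory with the maps $g_{j,i}$ in place of $f_{j,i}$. Put $x_j=d_j-B$ and $\rho_{j,i}=a_{j,i}t_{j,i}$. By the definition of $g_{j,i}$,
\begin{equation}\label{eq:step}
\rho_{j,i}=\rho_{j-1,i}-x_ja_{j,i}+p_{j,i},\qquad\text{where}\quad
p_{j,i}=a_{j,i}\left\lceil\frac{\rho_{j-1,i}+\chi_{j,i}(\rho_{j-1,i})}{a_{j,i}}\right\rceil-\rho_{j-1,i}.
\end{equation}
The \emph{penalty} $p_{j,i}$ lies in $[0\,..\,K]$. It is zero if and only if $\rho_{j-1,i}$ belongs to $S_{j,i}$ and is divisible by $a_{j,i}$.

\paragraph{The range.}
We have $\sum_j|x_j|\le D+JB=2JB$. Hence~\eqref{eq:step} gives
\[|t_{j,i}|\le|\rho_{j,i}|\le K(2JB+J)\le3KJB,\]
and so $|g_{j,i}(t_{j-1,i})|=|t_{j,i}+d_j|\le W$. Thus $f_{j,i}$ and $g_{j,i}$ agree along the trajectory, and the trajectory stays in $[-W\,..\,W]$.

\paragraph{The linear identity.}
Sum~\eqref{eq:step} over all $i$ and over the first $j$ steps. Since every weight vector has sum $K$, we obtain
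\begin{equation}\label{eq:linear}
\sum_i\rho_{j,i}=K\Bigl(jB-\sum_{l\le j}d_l\Bigr)+\sum_{l\le j}\sum_ip_{l,i}.
\end{equation}

\paragraph{From a solution to an execution.}
Suppose that $t_{J,i}\le0$ for all $i$. For $j=J$, every term on the left of~\eqref{eq:linear} is at most zero. On the right, the bracket and all penalties are at least zero. So all these quantities vanish. By~\eqref{eq:step}, the points $\rho_j$ are then the points $r_j$ determined by $x_1,\dots,x_J$. They satisfy all guards and end at $0$.

\paragraph{From a tame execution to a solution.}
Let $x_1,\dots,x_J$ be a $B$-tame execution. Summing the coordinates of $r_J=0$ gives $\sum_jx_j=0$. Hence $d_j=x_j+B$ defines a deficit vector. By induction on $j$, equation~\eqref{eq:step} gives $p_{j,i}=0$ and $\rho_j=r_j$. In particular, $t_{J,i}=0$ for all $i$.
\end{proof}

Identity~\eqref{eq:linear} is our counterpart of the separator property of~\cite{DKP17}. It says that the first $j$ runs of $Z_d$ have total length
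\[j(2W+1-B)+\frac1K\sum_ia_{j,i}t_{j,i}-\frac1K\sum_{l\le j}\sum_ip_{l,i}.\]
Apart from the penalties, this is a linear function of the anchors reached.

\subsection{Register gadgets}\label{sec:reg}

A \emph{register program} with $h\ge1$ registers and bound $R$ acts on integers $v_1,\dots,v_h$, which are initially $0$. It is a nonempty list of instructions of two kinds.
\begin{itemize}
\item $\op{test}(i,S)$ aborts unless $v_i\in S$.
\item $\op{add}(I,\delta)$ chooses $\eta\in\{0,1\}$ and adds $\eta\delta$ to every register in $I$. Here $|\delta|\le R$, and $I$ is either a singleton or the set $[1\,..\,h]$ of all registers.
\end{itemize}
The program accepts if some run does not abort and ends with all registers equal to $0$.

\begin{lemma}\label{le:walk}
For every register program with $T'$ instructions there is a guarded walk with $m=h+1$ counters, total weight $K=2mh$ and $2T'$ steps that has an execution if and only if the program accepts. All its executions are $B$-tame, for some $B=R\cdot\poly(h)$.
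\end{lemma}

\begin{proof}
Counter $i\ge1$ will represent register $i$, and counter $0$ will supervise the moves. Let $I$ be one of the permitted sets of registers, and put $q=|I|\in\{1,h\}$. Define two weight vectors by
\[
a^I_i=\begin{cases}K/q-2(m-q)&\text{if }i\in I,\\2q&\text{if }i\notin I,\end{cases}
\qquad\qquad
\hat a^I_i=\begin{cases}K/q-(m-q)&\text{if }i\in I,\\q&\text{if }i\notin I.\end{cases}
\]
All entries are positive integers, because $q$ divides $K$ and $K/q\ge2m$. Both vectors have sum $K$. Moreover,
\begin{equation}\label{eq:cancel}
2\hat a^I-a^I\ \text{ equals $K/q$ on $I$ and $0$ outside $I$.}
\end{equation}
At most eight different numbers occur as weights. Let $Q\le K^8$ be their product, and let $U=KQ$.

We write every instruction in a common form: require $v_i\in S_i$ for all $i$, then perform $\op{add}(I,\delta)$. For a test we take $I=\{1\}$ and $\delta=0$, and we take $S_i=\Int$ wherever there is no condition. The instruction becomes two steps of the walk.
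\begin{enumerate}
\item The first has weights $a^I$. The guard of counter $0$ is $\{0\}$, and the guard of counter $i\ge1$ is $\{Uv:v\in S_i\}$.
\item The second has weights $\hat a^I$. The guard of counter $0$ is $\{0,-2q^2\delta Q\}$, and the other guards are $\Int$.
\end{enumerate}

Let $x$ and $\hat x$ be the integers chosen in these two steps of an execution. Counter $0$ is zero before them. It is also zero after them, either by the next guard or because the walk ends at $0$. Since $0\notin I$, its weights in the two steps are $2q$ and $q$. The conditions on counter $0$ therefore hold exactly when
\[x=\eta\,q\delta Q\quad\text{for some }\eta\in\{0,1\},\qquad\text{and}\qquad\hat x=-2x.\]
By~\eqref{eq:cancel}, the two steps together add $xK/q=\eta\delta U$ to the counters in $I$ and leave all others unchanged. Hence counter $i$ equals $Uv_i$ between instructions, and executions correspond to accepting runs.

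Finally, all chosen integers are multiples of $Q$ and have absolute value at most $B=2hRQ$. So every counter is always a multiple of $Q$, and thus of every weight.
\end{proof}

It remains to store Boolean variables in the bits of the registers.

\begin{lemma}\label{le:reg}
For every clause program of width at most $hb$ and length $T$ there is a register program with $h$ registers, bound $R=2^{b+3}$ and $\Oh{T+hb}$ instructions that accepts if and only if the clause program does.
\end{lemma}

\begin{proof}
Each register holds up to $b$ variables in its bits $3,\dots,b+2$. Bits $0,1,2$ form a \emph{channel}. Between simulated instructions, every register lies in $[0\,..\,R-1]$ and its channel is zero.

Suppose that all registers in $I$ lie in $[0\,..\,R-1]$ and agree on bit $\beta$. Let $\op{clear}(I,\beta)$ consist of $\op{add}(I,-2^\beta)$, followed by a test that the first register of $I$ lies in $[0\,..\,R-1]$ and has bit $\beta$ equal to $0$. If the bit was $1$, then only $\eta=1$ passes the test. If it was $0$, then only $\eta=0$ passes, because subtracting $2^\beta$ gives a negative number or one whose bit $\beta$ is $1$. So $\op{clear}(I,\beta)$ resets bit $\beta$ in the registers of $I$ and changes nothing else.

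To simulate $\op{guess}(y)$, where $y$ is bit $\beta$ of register $i$, we use $\op{clear}(\{i\},\beta)$ and then $\op{add}(\{i\},2^\beta)$.

To simulate $\op{check}(\xi_0\vee\xi_1\vee\xi_2)$, with literals repeated if necessary, let $A=[1\,..\,h]$ and proceed as follows.
\begin{enumerate}
\item Perform $\op{add}(A,1)$, $\op{add}(A,2)$ and $\op{add}(A,4)$. All channels now contain the same three guessed bits $c_0,c_1,c_2$.
\item For each $e\in\{0,1,2\}$, test in the register holding the variable of $\xi_e$ that $c_e=0$ or $\xi_e$ is true.
\item Test in register $1$ that some $c_e$ equals $1$.
\item Perform $\op{clear}(A,e)$ for $e=0,1,2$.
\end{enumerate}
The tests can be passed if and only if the clause is true, and the variables are not changed.

At the end of the program we clear all $hb$ variable bits.
\end{proof}

\subsection{Final construction}\label{sec:final}

The next lemma combines the three layers.

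\begin{lemma}\label{le:main}
Let $k\ge3$ and $b\ge1$. Given a clause program of width at most $(k-2)b$ and length $T$, we can construct an instance of binary $k$-LCS, with strings of length at most $n=2^b\poly(k,b,T)$, that is positive if and only if the program accepts. The construction takes time $2^b\poly(k,b,T)$ and space $\Oh{b+\log(kT)}$.
\end{lemma}

\begin{proof}
Put $h=k-2$ and $m=k-1$. Apply Lemmas~\ref{le:reg} and~\ref{le:walk}, and form the separator system of the resulting walk. Since all executions are $B$-tame, Lemma~\ref{le:sep} shows that this system is solvable if and only if the program accepts. Lemma~\ref{le:lcs} turns it into $m+1=k$ binary strings. We have $J=\Oh{T+kb}$ and $B=2^b\poly(k)$, so the strings have length $\Oh{JW}=\Oh{KJ^2B}=2^b\poly(k,b,T)$.

The guards are never written out. Each is defined by a divisibility condition, a range and a few bits, or it has at most two elements. Thus any value $f_{j,i}(t)$ can be computed from the program by arithmetic on numbers of $\Oh{b+\log(kT)}$ bits. To write a zone, we go through its anchors in order and insert the fillers prescribed by~\eqref{eq:zone}.
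\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xnlp} for LCS]
For membership, guess the common subsequence letter by letter, and keep one position per string and a length counter.

For hardness, take a problem in $\XNLP$ and an instance of length $N\ge2$ with parameter $\kappa$. Encode the work tape of its machine in binary, and put $b=\lceil\log_2N\rceil$. For a computable function $f$, Lemma~\ref{le:tm} gives a clause program of width at most $f(\kappa)b$ and length at most $f(\kappa)N^{\Oh{1}}$. Apply Lemma~\ref{le:main} with $k=f(\kappa)+2$. We compose the two constructions in the usual way, recomputing instructions when they are needed. This takes space $g(\kappa)+\Oh{\log N}$ for a computable $g$. The output is also an instance over any larger alphabet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for LCS]
Lemma~\ref{le:pw} gives a clause program of width $w+1$. Apply Lemma~\ref{le:main} with $b=\lceil(w+1)/(k-2)\rceil$. The strings have length $n=2^{w/(k-2)}\poly(|\varphi|)$. As $c\ge1$, constructing and solving the instance takes time $2^{cw/(k-2)}\poly(|\varphi|)$. If $k\ge4$, an $\Oh{n^{k-2-\eps}}$ time algorithm lets us take $c=\max(1,k-2-\eps)<k-2$, which contradicts pw-SETH.
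\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nl} for LCS]
For fixed $k$, the membership algorithm above uses logarithmic space. For a problem in $\NL$, Lemma~\ref{le:tm} gives a clause program of polynomial length and width $s=\Oh{\log N}$. Lemma~\ref{le:main} with $b=s$ completes the reduction.
\end{proof}

\section{Hardness of Binary SCS}\label{sec:scs}

For supersequences we exchange the roles of runs and zones. One string contains the zones of all chains, and the others consist of long runs. A deficit now counts inserted letters. Unlike a deletion from a run, an insertion can occur in the middle of a zone, and we have to show that this does not help.

Given a chain system, define
\[G_j=Y_{j,0}Y_{j,1}\cdots Y_{j,m-1},\qquad C'=G_1G_2\cdots G_{J-1},\qquad X'_i=\sigma_1^{\ell_{1,i}}\sigma_2^{\ell_{2,i}}\cdots\sigma_J^{\ell_{J,i}},\]
where
\[
\ell_{j,i}=\begin{cases}
(2W+1)i+W+1+f_{1,i}(0)&\text{if }j=1,\\
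2Wm+i+1&\text{if }1<j<J,\\
2W(m-1-i)+W&\text{if }j=J.
\end{cases}
\]

\begin{lemma}\label{le:scs}
A chain system is solvable if and only if $C',X'_0,\dots,X'_{m-1}$ have a common supersequence of length at most $|C'|+D$.
\end{lemma}

\begin{proof}
Fix $i$ and a deficit vector $d$. For $1\le j<J$, let $P_j$ be the position in $C'$ of anchor $t_{j,i}$ of $Y_{j,i}$. Let $P_0$ be a position before the start of $C'$, and $P_J$ a position after its end. Let $N_j$ be the number of letters $\sigma_j$ of $C'$ that lie after $P_{j-1}$ and not after $P_j$. We claim that
\begin{equation}\label{eq:count}
N_j=\ell_{j,i}-d_j\quad\text{for }j<J,\qquad\qquad N_J=\ell_{J,i}-d_J-t_{J,i}.
\end{equation}
For $j>1$, the part of $G_{j-1}$ after $P_{j-1}$ contributes $W-f_{j,i}(t_{j-1,i})+2W(m-1-i)$ fillers, by~\eqref{eq:zone}. For $j<J$, the part of $G_j$ up to $P_j$ contributes $(2W+1)i+W+1+t_{j,i}$ anchors. Adding the contributions that apply and substituting $f_{j,i}(t_{j-1,i})=t_{j,i}+d_j$ gives~\eqref{eq:count}.

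\paragraph{The ``only if'' direction.}
Let $d$ solve the system, and consider
\[Z=\sigma_1^{d_1}\,G_1\,\sigma_2^{d_2}\,G_2\cdots G_{J-1}\,\sigma_J^{d_J}.\]
This string contains $C'$ and has length at most $|C'|+D$. Fix $i$, and let $P_0$ and $P_J$ now lie before and after all of $Z$. By~\eqref{eq:count}, for $j<J$ exactly $\ell_{j,i}$ letters $\sigma_j$ of $Z$ lie after $P_{j-1}$ and not after $P_j$. After $P_{J-1}$ there are $\ell_{J,i}-t_{J,i}\ge\ell_{J,i}$ letters $\sigma_J$. So $Z$ contains $X'_i$.

\paragraph{The ``if'' direction.}
Let $Z$ be a common supersequence of length at most $|C'|+D$. Deleting all other letters, we may assume that $Z$ is binary. Fix an embedding of $C'$ in $Z$, identify positions of $C'$ with their images, and call the remaining letters \emph{inserted}. Cut $Z$ into $J-1$ segments so that segment $j$ contains $G_j$. Let $d_j$ be the number of inserted letters $\sigma_j$ in segments $j-1$ and $j$, where segments $0$ and $J$ are empty. An inserted letter in segment $j$ is either $\sigma_j$ or $\sigma_{j+1}$, so it is counted exactly once. Hence $d$ is a deficit vector.

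Fix $i$ and an embedding of $X'_i$ in $Z$, and again let $P_0$ and $P_J$ lie before and after all of $Z$. We show by induction that, for $j<J$, the $j$-th run of $X'_i$ ends at $P_j$ or later. This run begins after $P_{j-1}$. The stretch of $Z$ after $P_{j-1}$ and up to $P_j$ lies within segments $j-1$ and $j$. By~\eqref{eq:count}, it contains at most $N_j+d_j=\ell_{j,i}$ letters $\sigma_j$, and one of them is at $P_j$. So the run cannot end before $P_j$.

The last run thus lies after $P_{J-1}$, where $Z$ has at most $N_J+d_J=\ell_{J,i}-t_{J,i}$ letters $\sigma_J$. It follows that $t_{J,i}\le0$. As $d$ does not depend on $i$, the system is solvable.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:xnlp}, \ref{thm:lower} and~\ref{thm:nl} for SCS]
The strings of Lemma~\ref{le:scs} have length $\Oh{mJW}$ and are written in the same way as those of Lemma~\ref{le:lcs}. So Lemma~\ref{le:main} also holds for binary $k$-SCS, and the three hardness proofs apply unchanged. For membership, accept if $\lambda\ge kn$. Otherwise guess the supersequence letter by letter, and keep for each input string the length of the prefix embedded so far.
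\end{proof}

\section{Matching Upper Bound and Further Consequences}

We first show that a faster algorithm for 3-SAT parameterized by pathwidth speeds up all the problems in Theorem~\ref{thm:equiv}.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We have $e_k\ge1$, since an algorithm must inspect $\Omega(n)$ letters already to decide whether all strings equal $0^n$. Theorem~\ref{thm:lower} therefore gives $\gamma\le e_k/(k-2)$ for binary strings, and hence for unrestricted ones.

For the upper bound, we may assume that letters have $\Oh{\log(kn)}$ bits. The membership algorithms for LCS and SCS keep $k$ positions on a binary main tape, in fields of $\lceil\log_2(n+1)\rceil$ bits. Everything else fits on an auxiliary tape of $\Oh{\log(kn)}$ cells. For sum-of-pairs alignment, we guess the alignment column by column. There are at most $kn$ columns, and $k$ further main cells record which strings advance in the current one. We look up the cost of each pair through the positions, and keep the total on the auxiliary tape. The optimum is found by binary search.

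In each case a single machine works for all $k$, in time $\poly(k,n)$. By Lemmas~\ref{le:tm} and~\ref{le:pw}, there is a constant $c$, independent of $k$, such that for fixed $k$ and large $n$ we obtain a formula of size at most $n^c$ with a path decomposition of width at most $(k+c)\log_2n$. For every $\eps>0$, 3-SAT can be solved in time $2^{(\gamma+\eps)w}|\varphi|^{c_\eps}$ for some constant $c_\eps$. Thus $e_k\le(\gamma+\eps)k+c'_\eps$, with $c'_\eps$ independent of $k$. This gives $\limsup_ke_k/k\le\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spread}]
Theorem~\ref{thm:lower} gives $\gamma<1$. Apply the upper bound of Theorem~\ref{thm:equiv} and take $\delta=(1-\gamma)/2$.
\end{proof}

For median strings we add trivial strings to an LCS instance, in the spirit of the reductions in~\cite{HC00,NR05}.

\begin{proof}[Proof of Corollary~\ref{cor:median}]
For membership, guess the median together with its alignments to the input strings, column by column. Columns without a letter of an input string can be dropped, so $kn$ columns suffice.

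For hardness, let $\lcs$ denote the length of a longest common subsequence. Given binary strings $X_1,\dots,X_k$, add $k-1$ empty strings. The edit distance between a string $Z$ and $X_i$ is at least $|X_i|-\lcs(Z,X_i)$. So the total distance of $Z$ is at least
\[\sum_i|X_i|-\Bigl(|Z|-\sum_i\bigl(|Z|-\lcs(Z,X_i)\bigr)\Bigr).\]
Fix a longest common subsequence of $Z$ with each $X_i$. The large bracket is at most the number of positions of $Z$ used by all $k$ of them, and hence at most $\lcs(X_1,\dots,X_k)$. If $Z$ is a longest common subsequence of $X_1,\dots,X_k$, both estimates are equalities. The minimum total distance is therefore $\sum_i|X_i|-\lcs(X_1,\dots,X_k)$, and Theorem~\ref{thm:xnlp} applies.
\end{proof}

\section{Conclusion and Open Problems}

Two letters suffice to make LCS and SCS $\XNLP$-complete. For large $k$, improving their dynamic programs by a constant factor in the exponent is the same task as refuting pw-SETH.

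For fixed $k$ our bound is not tight. It has exponent $k-2$ against the upper bound $k$, and it says nothing about the running time for two or three strings. One string is spent on the clock and one on supervising the moves. Can these two roles be merged? Reaching $k$ seems to require a different approach, because an antidiagonal of the table has only $\Oh{n^{k-1}}$ cells in which to keep a configuration.

Theorem~\ref{thm:nl} needs three strings, and our method does not apply to two. Is LCS of two strings hard for logarithmic space? Finally, we reduce sum-of-pairs alignment to binary LCS, but not conversely. Does the lower bound of Theorem~\ref{thm:equiv} hold for it under unit costs?

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{le:pw}]
Scan the bags from left to right. When a variable of the formula first appears, assign to it a program variable that no other member of the current bag uses, and guess that variable. Check each clause at the first bag that contains all its variables. This needs $w+1$ program variables, and the runs that do not abort are the satisfying assignments.

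Conversely, introduce a formula variable for the initial value of each program variable, with a unit clause setting it to $0$, and another one for each $\op{guess}$ instruction. Each $\op{check}$ becomes a clause on the formula variables that are current at that moment. The sets of current variables, in the order of time, form a path decomposition with bags of size $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:tm}]
We use $s$ variables for the main tape. A further $\Oh{\log(Ns)}$ variables form the \emph{core}. They encode the state, the head positions, the auxiliary tape and one flag. We choose the encoding so that the initial core, with the flag down, is all zeros.

A clause $\xi_1\vee\dots\vee\xi_l$ of any length can be checked with two extra variables, which are used alternately for $u_1,u_2,\dots$. Guess $u_1$ and check $\neg u_1\vee\xi_1$. For $e=2,\dots,l$, guess $u_e$ and check $\neg u_e\vee u_{e-1}\vee\xi_e$. Finally check $u_l$.

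Any relation between the old and new values of $z$ variables can now be applied with $z$ extra variables and $2^{\Oh{z}}$ instructions. Guess the new values in the extra variables. For every pair of old and new values outside the relation, check the clause that excludes this pair. Then copy the new values back, using one guess and two checks per variable.

To simulate one step of the machine, apply the following relation to the core and main cell $p$, for $p=1,\dots,s$ in turn. If the flag is down and the main head is at $p$, perform any transition that respects the space bounds, and raise the flag. Otherwise change nothing. The input string is hard-wired in this relation. After these $s$ relations, apply one that requires the flag to be up and lowers it. We let accepting configurations loop, simulate $T$ steps, and finally require the state to be accepting.

Every relation involves $z=\Oh{\log(Ns)}$ variables, and the extra variables are reused. This gives the stated width and length. The instructions are produced by nested loops over numbers of $\Oh{\log(NsT)}$ bits.
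\end{proof}

\end{document}
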